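# Beyond the germ order: sharp comparison of survival for multitype branching processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertacchi and Zucca, extending a theorem of Hutchcroft, showed that survival in a set is monotone in the germ order of generating functions. They showed the same for strong survival when the smaller process survives with uniformly positive probability. We replace the germ order by a strictly weaker relation. Under the same positivity hypothesis, this relation is also necessary for survival to transfer in all labelled versions of the processes. We then find the exact condition that replaces the positivity hypothesis in the transfer of strong survival.

Two explicit criteria follow. Under uniform second-moment and nondegeneracy conditions, the mean matrix determines all survival probabilities up to a constant factor, and it determines the sets of strong survival. For site-independent offspring laws of finite mean, we characterize when one law dominates another for every Markov chain, in terms of Seneta–Heyde norming constants.

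## 1. Introduction

### 1.1 Setting

Let $X$ be finite or countable. A multitype branching process on $X$ is given by a family $\mu=(\mu_x)_{x\in X}$ of probability laws on finitely supported functions $f:X\to\mathbb N=\{0,1,\dots\}$. Each particle at $x$ independently draws $f$ from $\mu_x$ and is replaced by $f(y)$ children at each site $y$. The positions of siblings may be dependent. The process has *independent diffusion* if a particle at $x$ has a random number $N_x$ of children, placed independently according to a transition kernel $P(x,\cdot)$.

Write $\eta_n$ for the configuration in generation $n$, and $\mathbb P_x^\mu$ for the law of the process started from one particle at $x$. Put $\langle f,u\rangle=\sum_y f(y)u(y)$ and $f(B)=\sum_{y\in B}f(y)$. For $A\subseteq X$, let
$$
\mathcal S(A)=\{\eta_n(A)>0\text{ for infinitely many }n\},\qquad
s_A^\mu(x)=\mathbb P_x^\mu(\mathcal S(A)),\qquad
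\theta^\mu=s_X^\mu .
$$
We call $A$ **$\mu$-full** if $s_A^\mu=\theta^\mu$. This means that there is strong survival in $A$ from every site from which the process can survive.

The mean matrix is $M_\mu(x,y)=\sum_f\mu_x(f)f(y)$. We use the generating function in the form
$$
H_\mu u(x)=1-\sum_f\mu_x(f)\prod_y(1-u(y))^{f(y)},\qquad u\in[0,1]^X .
$$
Inequalities between vectors or matrices are entrywise.

### 1.2 Previous results

The *germ order* $\mu\ge_{\rm germ}\nu$ means that, for some $\delta\in[0,1)$, we have $H_\mu u\ge H_\nu u$ for all $u\in[0,1-\delta]^X$. Hutchcroft [7], inspired by Johnson and Junge [8], introduced it for independent diffusion with a site-independent offspring law. He proved that transience and recurrence of sets are monotone in this order.

The best general comparison theorem we know is the following. It is also the basis of the recent paper [4].

**Theorem (Bertacchi–Zucca [3, Theorem 4.1]).** *If $\mu\ge_{\rm germ}\nu$, then $s_A^\mu\ge(1-\delta)s_A^\nu$ for all $A$. If also $\inf_x\theta^\nu(x)>0$, then every $\nu$-full set is $\mu$-full.*

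The positivity hypothesis cannot simply be deleted [2, 3]. Also, the germ order is antisymmetric [3], so it never compares two distinct laws in both directions.

Two-sided results are known in special settings.

- Pemantle and Peres [12], using the capacity estimates of Lyons [10], showed that Galton–Watson trees with equal means and finite variances almost surely have the same polar sets of rays. Pemantle [11] showed that this fails when exactly one of the variances is infinite.
- In varying environments with one type or finitely many types, there are moment criteria for global survival under regularity assumptions [5, 9, 10].
- Survival at a single site depends only on the mean matrix, whereas global survival in general does not (see [2]).

### 1.3 New results

**Definition.** A **gauge** for $(\mu,\nu)$ is a family $h=(h_x)_{x\in X}$ of continuous convex functions $h_x:[0,1]\to[0,1]$, with $h_x(0)=0$ and $h_x(t)>0$ for $t>0$, such that
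$$
H_\mu(h(u))\ge h(H_\nu u)\qquad\text{for all }u\in[0,1]^X. \tag{1}
$$
Here $h(u)(x)=h_x(u(x))$. Each $h_x$ is automatically increasing. We write $\mu\succcurlyeq\nu$ if a gauge exists.

To state converses, we let particles carry labels that do not affect reproduction. A **lift** of $X$ consists of a countable set $\widetilde X$, a surjection $\pi:\widetilde X\to X$, and probability measures $Q_{\xi,y}$ on $\pi^{-1}(y)$, for $\xi\in\widetilde X$ and $y\in X$. In the lifted $\mu$-process, a particle at $\xi$ reproduces according to $\mu_{\pi(\xi)}$, and each child at $y$ independently chooses its state from $Q_{\xi,y}$.

The projection of the lifted process is the original process. We keep the notation $s_A^\mu$ for $A\subseteq\widetilde X$. Both $X$ and space-time $X\times\mathbb N$ are lifts of $X$. The lifts of a one-point space are exactly the branching Markov chains of [7].

**Theorem A (comparison and converse).**

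1. *If $h$ is a gauge for $(\mu,\nu)$, then in every lift*
$$s_A^\mu(\xi)\ge h_{\pi(\xi)}\big(s_A^\nu(\xi)\big)\qquad\text{for all }A\text{ and }\xi .$$
*If also $h(\theta^\nu)\ge\varepsilon\theta^\mu$ for some $\varepsilon>0$, then in every lift each $\nu$-full set is $\mu$-full.*
2. *If $\mu\ge_{\rm germ}\nu$, then $h_x(t)=(1-\delta)t$ is a gauge.*
3. *If $\inf_x\theta^\nu(x)>0$ and no gauge exists, then some lift contains a set $A$ and a state $\xi$ with $s_A^\nu(\xi)>0=s_A^\mu(\xi)$.*

Parts 1 and 2 contain the Bertacchi–Zucca theorem. The next result identifies what their positivity hypothesis should be replaced by.

**Theorem B (exact condition for strong survival).** *Suppose there is a gauge with $h_x(t)\ge ct$ for some $c>0$ and all $x,t$. In particular, this holds if $\mu\ge_{\rm germ}\nu$. Then the following are equivalent.*

1. *In every lift, every $\nu$-full set is $\mu$-full.*
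2. *For every $x\in X$,*
$$\mathbb P_x^\mu\big(\mathcal S(X)\cap\{\langle\eta_n,\theta^\nu\rangle\to0\}\big)=0 .$$

*Both hold if $\theta^\mu\le C\theta^\nu$ for some constant $C$.*

The remaining theorems give explicit criteria for a gauge to exist. For $K\ge1$ and $\kappa\in(0,1]$, consider two conditions on a family $\mu$.

**(V$_K$)** The row sums of $M_\mu$ are finite, and for all $x\in X$ and $v\in[0,1]^X$,
$$\sum_f\mu_x(f)\langle f,v\rangle^2\le K\big[M_\mu(v^2)(x)+(M_\mu v(x))^2\big].$$

**(N$_\kappa$)** For all $x\in X$ and $B\subseteq X$, we have $\mu_x\{f:f(B)=1\}\le1-\kappa$.

Call $\mu$ **regular** if it satisfies both conditions for some $K$ and $\kappa$. For example, every process with independent diffusion and Poisson or geometric offspring numbers is regular, even if the means are unbounded in $x$. This includes the discrete-time counterparts of all classical continuous-time branching random walks. Section 5.1 gives more examples.

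**Theorem C (the mean matrix suffices).** *Suppose $\mu$ satisfies (V$_K$), $\nu$ satisfies (N$_\kappa$), and $M_\mu\ge M_\nu$. Then there is a gauge with $h_x(t)\ge\kappa t/(150K)$. Consequently,*
$$
s_A^\mu\ge\frac{\kappa}{150K}\,s_A^\nu\qquad\text{for every }A .
$$
*If $\mu$ and $\nu$ are both regular and $M_\mu=M_\nu$, then $s_A^\mu(x)$ and $s_A^\nu(x)$ agree up to constant factors independent of $A$ and $x$. In that case,*
$$s_A^\mu\le s_B^\mu\iff s_A^\nu\le s_B^\nu\qquad\text{for all }A,B .$$
*In particular, the two processes have the same full sets.*

Theorem C assumes no irreducibility, no independence between siblings, no ordering of generating functions, and no lower bound on $\theta^\nu$. The order $\kappa/K$ of the constant is optimal.

Now let $\mu,\nu$ be laws on $\mathbb N$ with means $m_\mu,m_\nu\in(1,\infty]$, viewed as processes on a one-point space. Given a Markov chain on a countable set, consider the corresponding branching Markov chain. Following [7], call a set $A$ *$\mu$-transient* if $s_A^\mu\equiv0$, and *$\mu$-recurrent* if it is $\mu$-full.

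Put $F_\mu(t)=1-\sum_j\mu(j)(1-t)^j$. Fix any $a_0^\mu\in(0,\theta^\mu)$ and define
$$
a_{n+1}^\mu=F_\mu^{-1}(a_n^\mu),\qquad r_n^\mu=a_n^\mu/a_{n+1}^\mu .
$$
When the mean is finite, the numbers $1/a_n^\mu$ are Seneta–Heyde norming constants [6, 13].

**Theorem D (classification of offspring laws).** *The following are equivalent.*

- *(i) For every Markov chain, every $\mu$-transient set is $\nu$-transient.*
- *(ii) For every Markov chain, every $\nu$-recurrent set is $\mu$-recurrent.*
- *(iii) $\mu\succcurlyeq\nu$.*

*If they fail, some Markov chain has a set that is both $\nu$-recurrent and $\mu$-transient. If at least one of the two means is finite, they are also equivalent to:*

- *(iv) There is $k\ge0$ such that $r_{n+k}^\mu\ge r_n^\nu$ for all $n\ge0$.*

*If $m_\mu=m_\nu$ and $\sum_{j\ge1}\nu(j)\,j\log j<\infty$, they are also equivalent to:*

- *(v) There is $c\in(0,1]$ such that $F_\mu(ct)\ge cF_\nu(t)$ for all $t\in[0,1]$.*

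Hutchcroft proved (i) and (ii) when $m_\mu>m_\nu$, and more generally under the germ order. Theorem D settles the whole case of equal finite means.

**Corollary E.** *Suppose $m_\mu=m_\nu\in(1,\infty)$, and write $\bar\mu(j)=\sum_{i>j}\mu(i)$.*

1. *If $\mu$ has finite variance, then $\mu\succcurlyeq\nu$. If $\nu$ has finite variance and $\mu$ does not, then $\mu\not\succcurlyeq\nu$.*
2. *Suppose $\bar\mu(j)\asymp j^{-\alpha}$ and $\bar\nu(j)\asymp j^{-\alpha'}$, with $\alpha,\alpha'\in(1,2)$. Then $\mu\succcurlyeq\nu$ if and only if $\alpha\ge\alpha'$.*
3. *Suppose $\bar\mu(j)\sim C_\mu j^{-1}(\log j)^{-1-\beta}$ and $\bar\nu(j)\sim C_\nu j^{-1}(\log j)^{-1-\beta}$, with $\beta>0$ and $C_\mu>C_\nu>0$. Then some Markov chain has a set that is $\nu$-recurrent and $\mu$-transient.*

Thus the constant in a power tail is irrelevant, whereas the constant in a logarithmic tail can be detected.

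**Scope.** Part 1 of the corollary is the counterpart, for visits to sets, of the results in [11, 12]. Those papers also give statements for almost every fixed tree, which we do not address. Our converses quantify over all lifts, or all chains. When both means are infinite, we prove that (iv) is necessary but do not claim that it is sufficient.

## 2. Preliminaries

The map $H=H_\mu$ is nondecreasing and satisfies $H0=0$. By dominated convergence, it is continuous for pointwise convergence. Since $c\mapsto\prod_i(1-cu_i)$ is convex on $[0,1]$ for any finite list of numbers $u_i\in[0,1]$,
$$
H(cu)\ge cHu\qquad(0\le c\le1). \tag{2}
$$

Suppose each particle of generation $n$ at $y$ is marked independently with probability $u(y)$. By the branching property, the probability from $x$ that some particle is marked is $H^nu(x)$. Since each generation is finite, we also have $Hs_A=s_A$.

In a lift, put $Q_\xi u(y)=\sum_\zeta Q_{\xi,y}(\zeta)u(\zeta)$. The lifted map is
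$$
\widetilde H_\mu u(\xi)=H_\mu(Q_\xi u)(\pi\xi), \tag{3}
$$
and the lifted global survival probability is $\theta^\mu\circ\pi$.

We repeatedly use the inequality $\mathbb P(E_k\text{ infinitely often})\ge\limsup_k\mathbb P(E_k)$, which we call reverse Fatou.

The second assertion of the next lemma is contained in [1, Theorem 4.1]. We include a short proof.

**Lemma 1.** *Almost surely, $\mathcal S(A)$ fails if and only if $\langle\eta_n,s_A\rangle\to0$. Consequently, if $s_A\le Cs_B$ for some constant $C$, then $s_A\le s_B$.*

*Proof.* By the branching property and Lévy's zero–one law,
$$
\Pi_n:=\prod_y(1-s_A(y))^{\eta_n(y)}
=\mathbb P\big(\mathcal S(A)^c\mid\eta_0,\dots,\eta_n\big)\longrightarrow\mathbf 1_{\mathcal S(A)^c}
$$
almost surely. The first assertion follows from
$$1-\langle\eta_n,s_A\rangle\le\Pi_n\le e^{-\langle\eta_n,s_A\rangle}.$$
If $s_A\le Cs_B$, the first assertion gives $\mathcal S(B)^c\subseteq\mathcal S(A)^c$ almost surely, from every starting site. ∎

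## 3. Comparison and strong survival

### Proof of Theorem A, parts 1 and 2

First, a gauge on $X$ gives a gauge $\tilde h_\xi=h_{\pi\xi}$ on every lift. Indeed, Jensen's inequality gives $Q_\xi\tilde h(u)\ge h(Q_\xi u)$. So by (1) and (3),
$$
\widetilde H_\mu(\tilde h(u))(\xi)\ge H_\mu(h(Q_\xi u))(\pi\xi)\ge h_{\pi\xi}\big(\widetilde H_\nu u(\xi)\big).
$$
It therefore suffices to work on $X$. We use induction on the one-step recursion, as in [7, Lemma 2.1].

Let $p_n^\mu(x)$ be the probability of visiting $A$ by generation $n$. Then
$$p_0^\mu=\mathbf 1_A,\qquad p_{n+1}^\mu=\max(\mathbf 1_A,H_\mu p_n^\mu).$$
We claim that $p_n^\mu\ge h(p_n^\nu)$. This is clear for $n=0$, and it is clear on $A$ for every $n$. Outside $A$, the induction step is
$$
p_{n+1}^\mu=H_\mu p_n^\mu\ge H_\mu(h(p_n^\nu))\ge h(H_\nu p_n^\nu)=h(p_{n+1}^\nu).
$$

Letting $n\to\infty$ gives $p_\infty^\mu\ge h(p_\infty^\nu)$. Applying (1) another $k$ times gives
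$$H_\mu^kp_\infty^\mu\ge h(H_\nu^kp_\infty^\nu).$$
The vector $H^kp_\infty$ is the probability of visiting $A$ in some generation $n\ge k$, and it decreases to $s_A$. Hence $s_A^\mu\ge h(s_A^\nu)$.

If $A$ is $\nu$-full and $h(\theta^\nu)\ge\varepsilon\theta^\mu$, then $s_A^\mu\ge\varepsilon\theta^\mu$. By Lemma 1, $A$ is $\mu$-full.

For part 2, put $c=1-\delta$. The germ order and (2) give $H_\mu(cu)\ge H_\nu(cu)\ge cH_\nu u$. ∎

### Proof of Theorem B

Assume condition 2, and let $A$ be $\nu$-full in a lift. By Theorem A, $s_A^\mu\ge c\,\theta^\nu\circ\pi$. By Lemma 1, almost surely on $\mathcal S(A)^c$, the projected $\mu$-process satisfies $\langle\eta_n,\theta^\nu\rangle\to0$. By condition 2 it then dies out. So $A$ is $\mu$-full.

Conversely, suppose that the event
$$E=\mathcal S(X)\cap\{\langle\eta_n,\theta^\nu\rangle\to0\}$$
has positive $\mathbb P_x^\mu$-probability. Choose $1\le n_1<n_2<\cdots$ so that
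$$\mathbb P_x^\mu\big(E\cap\{\langle\eta_{n_k},\theta^\nu\rangle>2^{-k}\}\big)\le2^{-k}.$$
By Borel–Cantelli, $\sum_k\langle\eta_{n_k},\theta^\nu\rangle<\infty$ almost surely on $E$.

Consider the lift $X\times\mathbb N\times\{0,1\}$. The second coordinate increases by one in each generation. A child at $y$ receives third coordinate $1$ with probability $\theta^\nu(y)$. Let
$$A=\{(y,n_k,1):y\in X,\ k\ge1\}.$$

Start the $\nu$-process from any state $(y,n,i)$. For $n_k>n$, it occupies $A$ after $n_k-n$ steps with probability
$$H_\nu^{n_k-n}\theta^\nu(y)=\theta^\nu(y).$$
By reverse Fatou, $A$ is $\nu$-full.

Now start the $\mu$-process from $(x,0,0)$. Given its projection, the expected total number of particles in $A$ is $\sum_k\langle\eta_{n_k},\theta^\nu\rangle$. So, almost surely on $E$, the process survives globally but not in $A$. Thus $A$ is not $\mu$-full.

Finally, if $\theta^\mu\le C\theta^\nu$, then condition 2 follows from Lemma 1 with $A=X$. ∎

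## 4. Necessity of a gauge

We prove part 3 of Theorem A, together with the following supplement.

**Proposition 2.** *Suppose $X$ is a single point, $\mu$ and $\nu$ are supercritical, and no gauge exists. Then some Markov chain has a set that is $\nu$-recurrent and $\mu$-transient.*

The idea is that of a Bellman function: the best possible comparison function itself satisfies (1). The use of finite time windows in Step 3 follows the proof of [7, Theorem 1.5].

Throughout this section, assume that $c:=\inf_x\theta^\nu(x)>0$ and that no gauge exists.

### Step 1: the optimal comparison function

Let $C_x$ be the set of all pairs
$$\Big(\sum_\xi\lambda(\xi)s_A^\nu(\xi),\ \sum_\xi\lambda(\xi)s_A^\mu(\xi)\Big),$$
where we range over lifts, sets $A$ in the lift, and probability measures $\lambda$ on $\pi^{-1}(x)$.

A countable disjoint union of lifts is a lift, so $C_x$ is convex. It contains $(0,0)$ and $(\theta^\nu(x),\theta^\mu(x))$, and it is contained in $[0,\theta^\nu(x)]\times[0,1]$.

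Suppose $(u(y),v(y))\in C_y$ for every $y$. By taking a disjoint union, we can realize all these pairs using one lift, one set $A$, and measures $\lambda_y$. Adjoin a new state $\xi$ above $x$, with $Q_{\xi,y}=\lambda_y$. By (3) and the fixed-point equation for $s_A$,
$$
\big(s_A^\nu(\xi),s_A^\mu(\xi)\big)=\big(H_\nu u(x),H_\mu v(x)\big). \tag{4}
$$
So the right-hand side lies in $C_x$. By continuity of $H_\nu$ and $H_\mu$, it lies in $\overline{C_x}$ whenever $(u(y),v(y))\in\overline{C_y}$ for all $y$.

Define
$$g_x(t)=\min\{v:(t,v)\in\overline{C_x}\},\qquad0\le t\le\theta^\nu(x).$$
This function is convex and lower semicontinuous on a compact interval, and hence continuous. It is nonnegative and vanishes at $0$, so it is nondecreasing. The preceding paragraph gives
$$H_\mu(g(u))\ge g(H_\nu u)\qquad\text{for }0\le u\le\theta^\nu .$$

By (2), the functions $h_x(t)=g_x(ct)$ satisfy (1). They are not a gauge, so one of them vanishes at a positive point. Therefore
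$$z(x):=\max\{t:g_x(t)=0\}$$
is positive at some site $o$.

### Step 2: we may assume that $z\le H_\nu z$

Suppose that $M_\nu(x,y)>0=M_\mu(x,y)$ for some $x,y$. Apply (4) with $u=\theta^\nu(y)\mathbf 1_{\{y\}}$ and $v=\theta^\mu(y)\mathbf 1_{\{y\}}$. This gives $s_A^\nu(\xi)>0=s_A^\mu(\xi)$, as required. This case cannot occur in Proposition 2. So assume from now on that
$$M_\nu(x,y)>0\ \Longrightarrow\ M_\mu(x,y)>0. \tag{5}$$

Fix $x$. Since $(z(x),0)\in\overline{C_x}$, the supremum of $t-kv$ over $(t,v)\in C_x$ is at least $z(x)$, for each $k\ge1$. Hence there are a lift, a set $A_k$ and a single state $\xi_k$ above $x$ such that
$$s_{A_k}^\nu(\xi_k)-k\,s_{A_k}^\mu(\xi_k)\ge z(x)-1/k .$$

Put $u_k=Q_{\xi_k}s_{A_k}^\nu$ and $v_k=Q_{\xi_k}s_{A_k}^\mu$. Then $(u_k(y),v_k(y))\in C_y$ for all $y$, and
$$H_\nu u_k(x)\ge z(x)-1/k,\qquad H_\mu v_k(x)\le2/k .$$
Take a pointwise subsequential limit $(u,v)$. It satisfies $(u(y),v(y))\in\overline{C_y}$ for all $y$, together with $H_\nu u(x)\ge z(x)$ and $H_\mu v(x)=0$.

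The last equality forces $v(y)=0$, and thus $u(y)\le z(y)$, whenever $M_\mu(x,y)>0$. By (5), $H_\nu u(x)$ depends only on these coordinates of $u$. So $z(x)\le H_\nu u(x)\le H_\nu z(x)$. Together with (2), this gives
$$
H_\nu^n(z/2)\ge z/2\qquad\text{for all }n. \tag{6}
$$

### Step 3: construction of the lift

We choose integers $1=n_1\le N_1<n_2\le N_2<\cdots$ inductively.

Given $n_k$, choose $\varepsilon_k\in(0,1)$ with $H_\mu^{n_k}(\varepsilon_k\mathbf 1)(o)<2^{-k}$. For each $y$, choose a point of $C_y$ with first coordinate at least $z(y)/2$ and second coordinate at most $\varepsilon_k$. If $z(y)=0$, use $(0,0)$. Realize these points using a lift $X_k$, a set $B_k\subseteq X_k$, and measures $\lambda_{k,y}$.

Consider the following auxiliary process. Start at $o$ and run for $n_k$ generations on $X$. Let each particle at $y$ then choose a state independently from $\lambda_{k,y}$, and continue in $X_k$.

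Under $\mu$, this process survives in $B_k$ with probability less than $2^{-k}$. Under $\nu$, it does so with probability at least $z(o)/2$, by (6). We can therefore choose first $N_k\ge n_k$, and then $n_{k+1}>N_k$, so that:

- the $\mu$-probability of visiting $B_k$ in some generation $n\ge N_k$ is less than $2^{-k}$;
- the $\nu$-probability of visiting $B_k$ in some generation $n\in[N_k,n_{k+1})$ is at least $z(o)/4$.

Now put
$$
\widetilde X=(\{0\}\times X)\cup\bigcup_{k\ge1}\big([n_k,n_{k+1})\times X_k\big),\qquad
A=\bigcup_{k\ge1}\big([N_k,n_{k+1})\times B_k\big),
$$
where the intervals consist of integers. The first coordinate increases by one in each generation. A child at $y$ whose first coordinate is $n_k$ draws its second coordinate from $\lambda_{k,y}$. Other children use the kernel of the current lift $X_k$. This defines a lift of $X$.

Start from $\xi=(0,o)$. During the generations $[n_k,n_{k+1})$, the second coordinates have the law of the $k$th auxiliary process. By Borel–Cantelli, the $\mu$-process almost surely visits only finitely many of the pieces of $A$. Each piece has a finite time window, so $s_A^\mu(\xi)=0$. By reverse Fatou, $s_A^\nu(\xi)\ge z(o)/4$. This proves part 3 of Theorem A. ∎

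### Proof of Proposition 2

Here $X=\{o\}$. When choosing $n_{k+1}$, we impose one more requirement. The $\nu$-process started in generation $n_k$ from a single particle with law $\lambda_{k,o}$ should visit $B_k$ during $[N_k,n_{k+1})$ with probability at least $z(o)/4$. This holds for large $n_{k+1}$, because that process survives in $B_k$ with probability at least $z(o)/2$.

Start from any state of $\widetilde X$. For all large $k$, the $\nu$-process reaches first coordinate $n_k$ with probability at least $\theta^\nu$. So it visits the $k$th piece of $A$ with probability at least $\theta^\nu z(o)/4$. By reverse Fatou, $s_A^\nu\ge\theta^\nu z(o)/4$ everywhere. By Lemma 1, $A$ is $\nu$-recurrent.

Finally, restrict the chain and the set $A$ to the states reachable from $\xi$. The $\mu$-process from $\xi$ occupies each such state with positive probability. Since $s_A^\mu(\xi)=0$, we get $s_A^\mu\equiv0$ on the restricted chain. ∎

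## 5. A quadratic gauge

The key to Theorem C is the following inequality, which allows arbitrary dependence between siblings.

**Lemma 3.** *Suppose $\nu$ satisfies (N$_\kappa$) and $M_\nu$ has finite row sums. Then for all $u\in[0,1]^X$,*
$$
3H_\nu u+\Big(1+\frac\kappa{18}\Big)(H_\nu u)^2\le M_\nu(3u+u^2).
$$

*Proof.* Fix $x$ and draw $f$ from $\nu_x$. Let $u_1,\dots,u_N$ be the values of $u$ at the positions of the children, listed with multiplicity. Put
$$
W=1-\prod_i(1-u_i),\qquad \Delta=\sum_iu_i-W,\qquad V=\sum_iu_i^2,\qquad p=\mathbb EW=H_\nu u(x).
$$
We may assume that $p>0$.

The union bound gives $\Delta\ge0$. Applying it after grouping two of the terms gives $\Delta\ge u_iu_j$ for $i\ne j$.

The function $\varphi(t)=t+t^2/2$ satisfies, for $a,b\in[0,1]$,
$$\varphi(a+b-ab)\le a+b-ab+\tfrac12(a+b)^2=\varphi(a)+\varphi(b).$$
By induction, $\varphi(W)\le\sum_i\varphi(u_i)$. Equivalently,
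$$
W^2\le V+2\Delta. \tag{7}
$$

Let $B=\{y:u(y)\ge p/4\}$. We claim that
$$
(W-p)^2+\Delta\ge p^2/18\qquad\text{whenever }f(B)\ne1. \tag{8}
$$
There are three cases.

- If $f(B)\ge2$, then $\Delta\ge p^2/16$.
- If $f(B)=0$ and $W\le p/2$, then $(W-p)^2\ge p^2/4$.
- If $f(B)=0$ and $W>p/2$, then $V\le\frac p4(W+\Delta)\le\frac p4W+\frac14\Delta$. So (7) gives $\frac94\Delta\ge W(W-p/4)\ge p^2/8$, that is, $\Delta\ge p^2/18$.

By (8) and (N$_\kappa$), we have $\operatorname{Var}W+\mathbb E\Delta\ge\kappa p^2/18$. Using (7) again,
$$
\Big(1+\frac\kappa{18}\Big)p^2\le\mathbb EW^2+\mathbb E\Delta\le\mathbb EV+3\,\mathbb E\Delta
=M_\nu(u^2)(x)+3M_\nu u(x)-3p .
$$
This is the required inequality. ∎

### Proof of Theorem C

Put
$$
\gamma=\frac\kappa{36},\qquad c=\frac{2\gamma}{25K}=\frac{\kappa}{450K},\qquad h(t)=c\big(3t+(1+\gamma)t^2\big).
$$
The function $h$ is convex, and $3ct\le h(t)\le5ct\le1$ on $[0,1]$. We verify (1) with $h_x=h$ for all $x$.

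Fix $u$ and $x$, and let $p=H_\nu u(x)$. We may assume that $p>0$. Set
$$a=M_\mu(3u+u^2)(x),\qquad b=M_\mu(u^2)(x)\le a/4 .$$
By Lemma 3 and $M_\mu\ge M_\nu$,
$$\tau:=\frac{3p+(1+2\gamma)p^2}{a}\in(0,1].$$

Let $v=\tau h(u)$, so that $v\le h(u)$. Then
$$
M_\mu v(x)=c\tau(a+\gamma b)=h(p)+c\gamma(p^2+\tau b).
$$
We also have the bounds
$$
M_\mu v(x)\le c(1+\gamma/4)(4+2\gamma)p\le5cp,\qquad M_\mu(v^2)(x)\le25c^2\tau b .
$$

For $S=\sum_iv_i$, we have $1-\prod_i(1-v_i)\ge1-e^{-S}\ge S-S^2/2$. Therefore (V$_K$) gives
$$
\begin{aligned}
H_\mu(h(u))(x)\ge H_\mu v(x)
&\ge M_\mu v(x)-\frac K2\big[M_\mu(v^2)(x)+(M_\mu v(x))^2\big]\\
&\ge h(p)+\Big(c\gamma-\frac{25}2Kc^2\Big)(p^2+\tau b)\\
&=h(p).
\end{aligned}
$$
Thus $h$ is a gauge, and Theorem A gives $s_A^\mu\ge3c\,s_A^\nu=\frac{\kappa}{150K}s_A^\nu$.

If both families are regular and $M_\mu=M_\nu$, this bound holds in both directions. Then $s_A^\nu\le s_B^\nu$ implies $s_A^\mu\le Cs_B^\mu$ for some $C$, and Lemma 1 gives $s_A^\mu\le s_B^\mu$. The converse follows by symmetry. Taking $A=X$ shows that the full sets agree. ∎

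### 5.1 Examples and sharpness

**Dependent siblings.** If no particle can have more than $K$ children, then (V$_K$) holds by Cauchy–Schwarz. If every particle is childless with probability at least $\kappa$, then (N$_\kappa$) holds.

**Independent diffusion.** In this case
$$\sum_f\mu_x(f)\langle f,v\rangle^2=\mathbb EN_x\,P(v^2)(x)+\mathbb E[N_x(N_x-1)]\,(Pv(x))^2 .$$
Since $(Pv)^2\le P(v^2)$, condition (V$_K$) follows from
$$\mathbb EN_x^2\le K\big(\mathbb EN_x+(\mathbb EN_x)^2\big)<\infty\qquad\text{for all }x .$$
Also, $nq(1-q)^{n-1}\le1/2$ for $n\ge2$ and $q\in[0,1]$. So (N$_\kappa$) holds with $\kappa=\frac12\inf_x\mathbb P(N_x\ne1)$, provided this number is positive. Poisson and geometric laws on $\mathbb N$ satisfy both conditions with $K=2$ and $\kappa=1/4$.

**The order $\kappa/K$ is optimal.** Take one type and $K\ge2$. Let $\nu(1)=1-\kappa$ and $\nu(2)=\kappa$. Let $\mu$ be the linear-fractional law with
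$$F_\mu(t)=\frac{(1+\kappa)t}{1+Kt/2}.$$
Both means equal $1+\kappa$, and the second moment of $\mu$ is $(K+1)(1+\kappa)$. So the hypotheses of Theorem C hold. However, $\theta^\nu=1$ and $\theta^\mu=2\kappa/K$.

**Neither condition can be dropped.** For (V$_K$), this follows from part 1 of Corollary E and Theorem D. For (N$_\kappa$), take $X=\mathbb N$ and place all children of a particle at $x$ at the site $x+1$. The process with exactly one child survives. The process with zero or two children, each with probability $1/2$, has the same mean matrix and dies out.

**The gauge relation is strictly weaker than the germ order.** Let $X=\{1,2,\dots\}$ and give every particle exactly two children. Under $\mu_x$, both go to a single uniformly chosen site of $\{1,\dots,x+1\}$. Under $\nu_x$, they choose such sites independently. Both families are regular and have the same mean matrix, so $\mu\succcurlyeq\nu$.

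For $u=\mathbf 1_{\{1\}}$ and $q=1/(x+1)$,
$$H_\mu(cu)(x)-cH_\nu u(x)=qc(q-c).$$
For any fixed $c\in(0,1]$, this is negative when $x$ is large. Hence $h_x(t)=ct$ is never a gauge. By part 2 of Theorem A, $\mu\not\ge_{\rm germ}\nu$.

## 6. Classification of offspring laws

For a supercritical law, $F$ is strictly increasing and strictly concave on $[0,1]$. It fixes $0$ and $\theta$, and $F(t)>t$ on $(0,\theta)$. The function $R(t)=F(t)/t$ is decreasing, and $R(0+)$ is the mean $m$. Hence
$$a_n\downarrow0,\qquad1<r_n=R(a_{n+1})\uparrow m .$$
In the proof of Theorem D we write $a_n=a_n^\nu$, $b_n=a_n^\mu$ and $r_n=r_n^\nu$.

### Proof of Theorem D

**Equivalence of (i), (ii) and (iii).** Suppose $h$ is a gauge. Then $h(\theta^\nu)$ is a positive constant, so part 1 of Theorem A gives both (i) and (ii). If no gauge exists, Proposition 2 gives a set that is $\nu$-recurrent and $\mu$-transient. This violates both (i) and (ii).

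**(iii) implies (iv).** Let $h$ be a gauge. Then $F_\mu(h(a_{n+1}))\ge h(a_n)$ for all $n$. Choose $k$ with $b_k\le h(a_0)$. Since $F_\mu$ is strictly increasing, induction gives $b_{n+k}\le h(a_n)$ for all $n$. Since $h(t)/t$ is nondecreasing,
$$
r_{n+k}^\mu=R_\mu(b_{n+k+1})\ge R_\mu(h(a_{n+1}))\ge\frac{h(a_n)}{h(a_{n+1})}\ge\frac{a_n}{a_{n+1}}=r_n .
$$

**(iv) implies (iii), if one mean is finite.** Condition (iv) gives $m_\mu\ge m_\nu$, so $m:=m_\nu$ is finite. The piecewise linear map sending $a_n$ to $b_{n+k}$ need not be convex, so we first modify its values.

*Step 1: the modified values.* Put $\phi_n(t)=F_\mu(t)-r_nt$. This function is concave, and by (iv) it is nonnegative on $[0,b_{n+k+1}]$. Define
$$T_n(y)=r_ny+\max_{0\le t\le y}\phi_n(t),\qquad 0\le y\le 1.$$
The function $T_n$ is continuous and strictly increasing, with $T_n(0)=0$ and $T_n\ge F_\mu$.

Set $y_0=b_k$. Suppose that $0<y_n\le b_{n+k}$. Since $T_n(b_{n+k+1})\ge b_{n+k}$, there is a unique $y_{n+1}\in(0,b_{n+k+1}]$ with $T_n(y_{n+1})=y_n$. This defines a positive sequence with $y_{n+1}\le y_n/r_n$, so $y_n\downarrow0$.

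Let
$$e_n:=y_n-r_ny_{n+1}=\max_{[0,y_{n+1}]}\phi_n\ge0 .$$
The sequence $(e_n)$ is nonincreasing, because $\phi_{n+1}\le\phi_n$ and the intervals shrink.

A nonnegative concave function on an interval has midpoint value at least half its maximum. Hence $\phi_n(y_{n+1}/2)\ge e_n/2$, which says
$$
F_\mu(y_{n+1}/2)\ge y_n/2. \tag{9}
$$

*Step 2: convexity.* Define $g:[0,a_0]\to[0,1]$ by $g(0)=0$ and $g(a_n)=y_n/2$, interpolating linearly. It is continuous and strictly increasing.

On $[a_{n+1},a_n]$, write $2g(t)=\sigma_nt-d_n$. Since $a_n=r_na_{n+1}$,
$$e_n=y_n-r_ny_{n+1}=(r_n-1)d_n .$$
Thus $d_n=e_n/(r_n-1)$ is nonincreasing in $n$. Continuity at $a_{n+1}$ gives
$$(\sigma_n-\sigma_{n+1})a_{n+1}=d_n-d_{n+1}\ge0 .$$
So $g$ is convex.

*Step 3: the gauge inequality.* Define $L:[0,a_1]\to[0,a_0]$ by $L(0)=0$ and $L(a_{n+1})=a_n$, interpolating linearly.

Fix $n\ge1$. On $[a_{n+1},a_n]$, the function $g\circ L$ is affine and $F_\mu\circ g$ is concave. By (9), the second is at least the first at both endpoints. Also, $L(t)\ge r_{n-1}t$ at both endpoints. Hence
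$$
F_\mu(g(t))\ge g(L(t))\quad\text{and}\quad L(t)\ge r_{n-1}t\qquad\text{for }t\in[a_{n+1},a_n]. \tag{10}
$$

Put $c=\min(a_1,1/m)$ and $h(u)=g(cu)$. Given $u\in(0,1]$, choose $n\ge1$ with $cu\in[a_{n+1},a_n]$. Then $u\ge ma_{n+1}\ge a_n$, so $R_\nu(u)\le R_\nu(a_n)=r_{n-1}$. By (10),
$$cF_\nu(u)\le r_{n-1}cu\le L(cu).$$
Therefore
$$F_\mu(h(u))\ge g(L(cu))\ge g(cF_\nu(u))=h(F_\nu(u)).$$
Thus $h$ is a gauge.

**Condition (v).** Condition (v) says that $h(t)=ct$ is a gauge, so it implies (iii).

Conversely, assume (iv), $m_\mu=m_\nu=m$, and $\sum_{j\ge1}\nu(j)j\log j<\infty$. From $R_\nu(t)=\sum_{j\ge0}\bar\nu(j)(1-t)^j$ we obtain
$$
D_\nu(t):=m-R_\nu(t)=\sum_{j\ge1}\bar\nu(j)\big(1-(1-t)^j\big)\asymp\sum_{j\ge1}\bar\nu(j)\min(1,jt). \tag{11}
$$
Since $a_n\le r_0^{-n}$, this gives
$$\sum_nD_\nu(a_n)\le C\sum_{j\ge1}\bar\nu(j)(1+\log j)<\infty .$$
As $m/r_n\le1+D_\nu(a_{n+1})$, the sequence $m^na_n=a_0\prod_{i<n}(m/r_i)$ is bounded. On the other hand, $b_n\ge b_0m^{-n}$. So there is $c'\in(0,1]$ with $c'a_n\le b_{n+k+1}$ for all $n$.

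For $t\in[a_{n+1},a_n]$, it follows that
$$R_\mu(c't)\ge R_\mu(b_{n+k+1})=r_{n+k}^\mu\ge r_n\ge R_\nu(t).$$
Hence $R_\mu(c'a_0t)\ge R_\nu(a_0t)\ge R_\nu(t)$ for all $t\in(0,1]$. This is (v), with $c=c'a_0$. ∎

### Proof of Corollary E

Formula (11) holds for any law of finite mean. When the means are equal, condition (v) reads
$$D_\mu(ct)\le D_\nu(t)\qquad\text{for all }t\in(0,1].$$
It is always sufficient for $\mu\succcurlyeq\nu$, and it is necessary when $\nu$ has a finite $j\log j$ moment.

*Part 1.* By (11), $D_\nu(t)\ge\bar\nu(1)t$, and $\bar\nu(1)>0$. If a law has finite variance, then $D(t)\le Ct$. If it has infinite variance, then $D(t)/t\to\infty$ as $t\downarrow0$. Both assertions follow.

*Part 2.* By (11), $D_\mu(t)\asymp t^{\alpha-1}$ and $D_\nu(t)\asymp t^{\alpha'-1}$ on $(0,1]$. So (v) holds exactly when $\alpha\ge\alpha'$.

*Part 3.* As $t\downarrow0$,
$$
\Big|D_\nu(t)-\sum_{j>1/t}\bar\nu(j)\Big|
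\le t\sum_{j\le1/t}j\bar\nu(j)+\sum_{j>1/t}\bar\nu(j)(1-t)^j
=O\big((\log(1/t))^{-1-\beta}\big).
$$
Hence $D_\nu(t)\sim(C_\nu/\beta)(\log(1/t))^{-\beta}$, and similarly for $\mu$. For either law, $r_n\to m$ gives $\log(1/a_n)\sim n\log m$. Therefore, for every fixed $k$,
$$
\frac{m-r_{n+k}^\mu}{m-r_n^\nu}=\frac{D_\mu(a^\mu_{n+k+1})}{D_\nu(a^\nu_{n+1})}\longrightarrow\frac{C_\mu}{C_\nu}>1 .
$$
So (iv) fails, and Theorem D provides the required chain and set. ∎
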